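\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\AV}{\mathscr{A}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\title[The rank of automorphism groups of minimal models]
{On the rank of automorphism groups of minimal models fixing a nef line bundle}
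\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsushita computed the rank of the group of automorphisms of a projective irreducible symplectic manifold which fix an isotropic nef line bundle. We extend his formula to all klt Calabi--Yau fibrations, and to towers $X=B_k\to\dots\to B_0$ of contractions, where the group is almost nilpotent of rank $\rho(X)-\sum\rho(B_i/B_{i-1})$. With the generalised abundance theorem, this gives a formula for every nef line bundle on every minimal klt pair, in particular on every Calabi--Yau manifold. It also gives a Torelli theorem for these pairs: a zero entropy group of lattice symmetries of the nef cone which fixes the log canonical class is induced by automorphisms, up to finite index.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the terminology for divisors and contractions. Varieties are normal and projective over $\CC$, and boundaries are effective $\QQ$-divisors.

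\begin{definition}
Let $X$ be a variety. We write $N^1(X)_{\ZZ}$ for the lattice of line bundles modulo numerical equivalence, $N^1(X)$ for its real span, $\rho(X)$ for its rank and $\Nef(X)$ for the nef cone. The dual of $N^1(X)$ is $N_1(X)$, and the dual of $\Nef(X)$ is $\NE(X)$.

A \emph{contraction} is a surjective morphism $f:X\to B$ of varieties with connected fibres. A class is \emph{trivial over $B$} if it has degree zero on all curves contracted by $f$. The quotient of $N^1(X)$ by such classes is $N^1(X/B)$, and its dimension is $\rho(X/B)$. We put
\[
 \delta(f):=\rho(X)-\rho(X/B)-\rho(B).
\]
\end{definition}

\begin{definition}
A group is \emph{almost abelian of rank $r$} if it contains $\ZZ^r$ with finite index. It is \emph{almost nilpotent of rank $r$} if it contains, with finite index, a finitely generated nilpotent group of Hirsch length $r$. A subgroup of $\GL(N^1(X)_{\ZZ})$ has \emph{zero entropy} if all its elements have spectral radius one.
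\end{definition}

For an elliptic $K3$ surface $f:X\to\mathbb{P}^1$, the Shioda--Tate formula \cite{Sh} says that $\delta(f)$ is the Mordell--Weil rank. Building on work of Oguiso \cite{Og}, Matsushita found a higher dimensional analogue.

\begin{theorem}[\cite{Ma}]\label{matsushita}
Let $X$ be a projective irreducible symplectic manifold and $L$ a nontrivial nef line bundle, isotropic for the Beauville--Bogomolov form. Let $W_{\RR}$ be spanned by $L$ and the MBM classes defining walls of $\Nef(X)$ through $L$. Then the stabilizer of $L$ in $\Aut(X)$ is almost abelian of rank $\rho(X)-\dim W_{\RR}-1$.
\end{theorem}

His proof writes down isometries of the Beauville--Bogomolov lattice and realizes them by the global Torelli theorem. A general Calabi--Yau manifold has neither such a quadratic form nor such a theorem. In this note we construct the automorphisms directly, as flows of vector fields, and obtain three results.

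\begin{definition}
A \emph{minimal pair} is a klt pair $(X,\Delta)$ with $K_X+\Delta$ nef. The group of \emph{symmetries} of a variety $X$ is
\[
 \Sym(X):=\{\gamma\in\GL(N^1(X)_{\ZZ})\mid \gamma(\Nef(X))=\Nef(X)\}.
\]
The symmetries induced by $\Aut(X,\Delta)$ form a subgroup $\Aut^*(X,\Delta)$. The stabilizer in it of the class of a line bundle $L$ is $\Aut^*(X,\Delta,L)$.
\end{definition}

The group $\Aut^*(X,\Delta)$ is the quotient of the group of connected components of $\Aut(X,\Delta)$ by a finite group. To pass from nef classes to contractions we use the following statement, conjectured by Lazi\'c and Peternell \cite{LP} and proved in the recent preprint \cite{OA}. For irreducible symplectic manifolds see also \cite{EM}.

\begin{theorem}[Generalised abundance, \cite{OA}]\label{abundance}
Let $(X,\Delta)$ be a minimal pair and $L$ a nef $\QQ$-Cartier divisor. Then $K_X+\Delta+L\equiv f^*A$ for a contraction $f:X\to B$ and an ample $\QQ$-divisor $A$ on $B$.
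\end{theorem}

Our first result removes from Theorem \ref{matsushita} the symplectic form, the smoothness of $X$, the triviality of $K_X$ and the isotropy of $L$.

\begin{theorem}\label{main_1}
Let $(X,\Delta)$ be a minimal pair, $L$ a nef line bundle and $M=K_X+\Delta+L$. Let $W\subset N_1(X)$ be the span of the curves on which $M$ has degree zero, and $F$ the smallest face of $\Nef(X)$ containing $M$. Then the subgroup of $\Aut^*(X,\Delta,L)$ acting trivially on $W$ is almost abelian of rank
\[
 \rho(X)-\dim W-\dim F .
\]
This number equals $\delta(f)$, where $f$ is the contraction defined by $M$.
\end{theorem}

\begin{remark}
In the situation of Theorem \ref{matsushita}, $F$ is a ray and the Beauville--Bogomolov form identifies $W$ with $W_{\RR}$. The form is definite on $W/\RR L$, so a finite index subgroup of the stabilizer of $L$ acts trivially on $W/\RR L$. For $g$ in this subgroup and a curve $C$ in $W$, the class $g^nC=C+ncL$ is effective for all $n\in\ZZ$, so $c=0$. Hence the subgroup acts trivially on $W$, and we recover Theorem \ref{matsushita}.
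\end{remark}

\begin{remark}
Neither condition in the definition of a minimal pair can be dropped. Take an elliptic $K3$ surface $S$ of Mordell--Weil rank $r>0$, and let $X$ be its blow-up at a very general point $p$. Then $\Aut(X)$ is trivial, while $f:X\to\mathbb{P}^1$ has $\delta(f)=r$. The pair $(X,0)$ is klt, but $K_X$ is not nef. If $\Delta$ is the strict transform of the fibre through $p$, then $K_X+\Delta$ is the class of a fibre and $(X,\Delta)$ is log canonical, but not klt.
\end{remark}

In general the stabilizer of a nef class contains nonabelian nilpotent groups. Our second result computes their ranks.

\begin{definition}
A \emph{tower} on a klt pair $(X,\Delta)$ is a sequence of contractions
\[
 B_\bullet:\quad X=B_k\to B_{k-1}\to\dots\to B_1\to B_0=\mathrm{point}
\]
such that $K_X+\Delta$ is trivial over $B_1$. We regard each $N^1(B_i)$ as a subspace of $N^1(X)$. Let $\Gamma(B_\bullet)$ be the group of symmetries which preserve each $N^1(B_i)$ and induce the identity on its quotient $N^1(B_i/B_{i-1})$. We put
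\[
 \delta(B_\bullet):=\rho(X)-\sum_{i=1}^k\rho(B_i/B_{i-1}).
\]
\end{definition}

\begin{theorem}\label{main_2}
Let $B_\bullet$ be a tower on a klt pair $(X,\Delta)$. Then $\Gamma(B_\bullet)$ has a finite index subgroup which lies in $\Aut^*(X,\Delta)$ and is unipotent, of rank $\delta(B_\bullet)$ and of nilpotency class at most $k-1$.
\end{theorem}

Our third result says that these groups account for all symmetries of zero entropy. It is a Torelli theorem up to finite index, in which no Hodge structure or intersection form has to be preserved.

\begin{theorem}\label{main_3}
Let $(X,\Delta)$ be a minimal pair and $L$ a nef line bundle, possibly trivial. Let $G\subset\Sym(X)$ be a subgroup of zero entropy which fixes $K_X+\Delta$ and $L$. Then a finite index subgroup of $G$ lies in $\Gamma(B_\bullet)$ for some tower with $L$ trivial over $B_1$. In particular, $G\cap\Aut^*(X,\Delta,L)$ has finite index in $G$.
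\end{theorem}

We return to the whole stabilizer of $L$. Let $f:X\to B$ be the contraction defined by $K_X+\Delta+L$. Among the factorizations $X\to B'\to B$ into contractions with $B'\to B$ birational, let $f':X\to B'$ be the one with the smallest $\rho(X/B')$; we will see that it is unique. If $f$ is equidimensional, then $f'=f$.

\begin{corollary}\label{whole}
Let $(X,\Delta)$ be a minimal pair and $L$ a nef line bundle.
\begin{itemize}
\item[(1)] The largest rank of a zero entropy subgroup of $\Aut^*(X,\Delta,L)$ is the maximum of $\delta(B_\bullet)$ over all towers with $L$ trivial over $B_1$.
\item[(2)] The subgroup of $\Aut^*(X,\Delta,L)$ acting trivially on the restriction of $N^1(X)$ to a general fibre of $f$ is almost abelian of rank $\delta(f')$. If this restriction has dimension one, as for elliptic and Lagrangian fibrations, the subgroup is all of $\Aut^*(X,\Delta,L)$.
\end{itemize}
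\end{corollary}

\begin{remark}
We may delete isomorphisms from a tower, and then $\delta(B_\bullet)\le\rho(X)-k$. So on a minimal pair of positive dimension, a unipotent subgroup of $\Aut^*(X,\Delta)$ of nilpotency class $c$ has rank at most $\rho(X)-c-1$. The bound is attained for every $c$ by the unitriangular subgroup of $\GL_{c+1}(\ZZ)$ acting on $E^{c+1}$, where $E$ is an elliptic curve without complex multiplication.
\end{remark}

\begin{remark}
Theorem \ref{main_2} does not depend on Theorem \ref{abundance}. Neither does Theorem \ref{main_1} when $M$ is already known to be semiample. Theorem \ref{main_3} and Corollary \ref{whole} do depend on it.
\end{remark}

The closest earlier work concerns the Morrison--Kawamata cone conjecture. Looijenga \cite{Lo} described the stabilizer of a face of a cone which is assumed to have a polyhedral fundamental domain, and the filtration $P_f\subset Q_f$ below comes from his description. We assume no fundamental domain. Kawamata \cite{Kaw} and Li \cite{Li} moved divisors by translations of the generic fibre, which are only birational maps of $X$. The main point here is to find enough biregular ones. Related regularity theorems are due to Koll\'ar \cite{Ko2} for smooth group schemes with connected fibres, and to \cite{AR,Kim,dCKS} for Lagrangian fibrations, where the symplectic form supplies the vector fields. For upper bounds on zero entropy groups see \cite{DLOZ}.

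When $K_X+\Delta\equiv0$, Serebrennikov \cite{Se} showed that the ample classes of given volume form finitely many orbits; see also \cite{Se2}. So the symmetries which preserve the intersection form come from automorphisms, up to finite index. That result does not tell how many such symmetries exist, nor whether a given symmetry preserves the form. For symmetries of positive entropy we cannot answer the last question, and we leave the following problem unsolved. When $K_X+\Delta\equiv0$, the cone conjecture predicts a positive answer.

\begin{problem}
Is the last assertion of Theorem \ref{main_3} true without the assumption of zero entropy?
\end{problem}

Section 2 contains the construction of automorphisms. Theorems \ref{main_1}, \ref{main_2} and \ref{main_3} are proved in Sections 3, 4 and 5, and Corollary \ref{whole} at the end of Section 5.

\section{Construction of automorphisms}

Let $(X,\Delta)$ be a klt pair and $V=N^1(X)$. For a contraction $f:X\to B$ we have rational subspaces
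\[
 P_f:=f^*N^1(B)\ \subset\ Q_f:=\ker\bigl(V\to N^1(X/B)\bigr),
\]
and $\dim Q_f/P_f=\delta(f)$. Rational subquotients of $V$ carry the lattices induced by $N^1(X)_{\ZZ}$. We call $f$ a \emph{Calabi--Yau contraction} if $K_X+\Delta$ is trivial over $B$. In this section $f$ is a Calabi--Yau contraction. We collect three known facts.

\begin{lemma}\label{known}
\begin{itemize}
\item[(1)] For some $r>0$, the divisor $r(K_X+\Delta)$ is linearly equivalent to the pull-back of a Cartier divisor on $B$.
\item[(2)] The sheaf $R^1f_*\OO_X$ is torsion free.
\item[(3)] For general $y\in B$, the group $\AV_y:=\Aut^0(X_y,\Delta_y)$ is an abelian variety of dimension $h^1(X_y,\OO_{X_y})$.
\end{itemize}
\end{lemma}

\begin{proof}
On a general fibre $K_{X_y}+\Delta_y\sim_{\QQ}0$ by \cite[Theorem 0.1]{Am}. Hence $K_X+\Delta$ is $f$-semiample by \cite[Theorem 1.1]{Fu}, and (1) follows.

For (2), take a log resolution $\pi:Y\to X$ and write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)+E$, where $\Delta_Y$ has coefficients in $[0,1)$ and $E$ is integral, effective and exceptional. Then $R\pi_*\OO_Y(E)=\OO_X$ by Kawamata--Viehweg vanishing, and Koll\'ar's torsion freeness theorem \cite[Corollary 10.15]{Ko1} applies to $\OO_Y(E)$.

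Assertion (3) holds for every klt pair with numerically trivial log canonical class; see \cite[Theorem 0.1 and Section 4]{Am} and \cite{Xu}.
\end{proof}

Fix a very ample line bundle $H$ on $X$. For general $y$, the connected group $\AV_y$ acts trivially on the abelian variety $\Pic^0(X_y)$, and hence on $H^1(X_y,\OO_{X_y})$. Thus
\[
 \varphi_y:\AV_y\to\Pic^0(X_y),\qquad a\mapsto a^*H_y\otimes H_y^{-1}
\]
is a homomorphism. The automorphisms of $(X_y,\Delta_y)$ preserving $H_y$ form a linear algebraic group whose identity component lies in $\AV_y$. This group is therefore finite, and $\varphi_y$ is an isogeny by Lemma \ref{known} (3). These finite groups are the fibres of a group scheme of finite type, so their orders are bounded.

Let $\Theta$ be the sheaf of $\OO_B$-linear derivations of $\OO_X$ which preserve the ideal of the support of $\Delta$. By generic flatness and base change, there are an integer $s>0$ and a smooth dense Zariski open set $B^\circ\subset B$ with the following properties.
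\begin{itemize}
\item For $y\in B^\circ$, the pair $(X_y,\Delta_y)$ is klt, $K_{X_y}+\Delta_y=(K_X+\Delta)|_{X_y}$, and $\varphi_y$ is an isogeny whose kernel is killed by $s$.
\item On $B^\circ$ the sheaves $f_*\Theta$ and $R^1f_*\OO_X$ are locally free, with fibres $\operatorname{Lie}\AV_y$ and $H^1(X_y,\OO_{X_y})$.
\end{itemize}
Let $h_{ab}$ be transition functions of $H$. The homomorphism
\begin{equation}\label{contraction}
 f_*\Theta\to R^1f_*\OO_X,\qquad v\mapsto[\,v(h_{ab})/h_{ab}\,]
\end{equation}
induces the differential of $\varphi_y$ on the fibre at $y\in B^\circ$. Hence it is an isomorphism over $B^\circ$.

We now use the classical topology. We call a connected Stein open set $U\subset B$ \emph{small} if $r(K_X+\Delta)$ is trivial on $X_U=f^{-1}(U)$, and we put $U^\circ=U\cap B^\circ$. We have $H^1(X_U,\OO)=H^0(U,R^1f_*\OO_X)$. By Lemma \ref{known} (2), an element of this group is zero if it vanishes on $X_y$ for all $y\in U^\circ$. For $\xi\in H^1(X_U,\OO)$, let $\exp(\xi)$ be the associated line bundle.

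The next lemma is the key step. Its proof is in the spirit of Takegoshi's $L^2$ approach to the relative hard Lefschetz theorem \cite{Ta}.

\begin{lemma}\label{flow}
Let $U$ be small and $\xi\in H^1(X_U,\OO)$. There is a holomorphic one-parameter group $(g_t)_{t\in\CC}$ of automorphisms of $(X_U,\Delta|_{X_U})$ over $U$ such that $g_t|_{X_y}\in\AV_y$ for $y\in U^\circ$, and
\[
 g_t^*H\cong H\otimes\exp(t\xi)\quad\text{on }X_U .
\]
\end{lemma}

\begin{proof}
Let $v$ be the vector field on $f^{-1}(U^\circ)$ which corresponds to $\xi$ under \eqref{contraction}. We first extend $v$ to $X_U$.

Let $\sigma$ be an $r$-canonical form on $X_U$ with divisor $-r\Delta$. The measure $\mu=|\sigma|^{2/r}$ is locally finite on $X_U$, because $(X,\Delta)$ is klt. Given local coordinates on $U^\circ$, it is the integral, against Lebesgue measure, of finite measures $\mu_y=|\sigma_y|^{2/r}$ on the fibres. Here $\sigma_y$ spans the line $H^0(X_y,r(K_{X_y}+\Delta_y))$. An abelian variety has no nontrivial character, so $\AV_y$ preserves $\sigma_y$ and $\mu_y$.

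Embed $X$ in projective space by $H$. By a smooth function we mean one which is locally the restriction of a smooth function on that space. Take an open cover of $X_U$ which trivializes $H$ and on which $\xi$ is given by a cocycle $\xi_{ab}$. Let $\psi_a$ be the weights of the Fubini--Study metric on $H$, so that $\psi_a-\psi_b=\log|h_{ab}|^2$. We measure vectors and forms with $i\partial\bar\partial\psi_a$. A partition of unity gives smooth functions $u_a$ with $u_a-u_b=\xi_{ab}$. The forms $\bar\partial u_a$ glue to a form $\eta$. For a compact set $K\subset U$ there is a constant $c$ with $|\eta|\le c$ on $f^{-1}(K)$.

Fix $y\in K\cap U^\circ$. By the choice of $v$, there are holomorphic functions $\theta_a$ on the induced cover of $X_y$ with $v(h_{ab})/h_{ab}-\xi_{ab}=\theta_a-\theta_b$. Thus
\[
 w=v(\psi_a)-u_a-\theta_a
\]
is a globally defined smooth function on $X_y$. Since $v$ is holomorphic,
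\[
 \bar v(w)=|v|^2-\eta(\bar v).
\]
The flow of $v$ on the compact space $X_y$ preserves $\mu_y$, so $\int\bar v(w)\,d\mu_y=0$. Therefore $\int|v|^2d\mu_y\le c\int|v|\,d\mu_y$, and the Cauchy--Schwarz inequality gives $\int|v|^2d\mu_y\le c^2\mu_y(X_y)$. Integrating over $y$, we obtain
\[
 \int_{f^{-1}(K\cap U^\circ)}|v|^2\,d\mu\le c^2\mu(f^{-1}(K))<\infty .
\]
As $\Delta$ is effective, the density of $\mu$ is locally bounded below by a positive constant on the smooth locus of $X_U$. So the coefficients of $v$ are locally square integrable there, and they extend holomorphically across $f^{-1}(U\setminus U^\circ)$. By normality, $v$ extends to a derivation on all of $X_U$.

A holomorphic vector field on a complex space has a local flow \cite{Kau}. Since $v$ is vertical and $f$ is proper, the flow is defined for all times, and gives $\Phi:X_U\times\CC\to X_U$. Put $g_t=\Phi(\cdot,t)$. We have $g_t^*\sigma=\sigma$ over $U^\circ$, hence everywhere, so $g_t$ preserves $\Delta$. For $y\in U^\circ$ we have $g_t|_{X_y}\in\AV_y$ and
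\begin{equation}\label{fibrewise}
 \varphi_y(g_t|_{X_y})=\exp(t\xi|_{X_y}),
\end{equation}
because both sides are one-parameter groups with the same derivative.

Finally, let $p:X_U\times\CC\to X_U$ be the projection, and consider the line bundle $\Phi^*H\otimes p^*H^{-1}\otimes\exp(-t\,p^*\xi)$. It is trivial on $t=0$, hence topologically trivial. So it equals $\exp(\zeta)$ for some $\zeta\in H^1(X_U\times\CC,\OO)$. After subtracting $p^*(\zeta|_{t=0})$, we may assume that $\zeta|_{t=0}=0$. For $y\in U^\circ$, the continuous map $t\mapsto\zeta|_{X_y\times\{t\}}$ takes values in the discrete kernel of $H^1(X_y,\OO)\to\Pic^0(X_y)$, by \eqref{fibrewise}. Hence it is zero. Now $\zeta$ is a section on $U\times\CC$ of the pull-back of $R^1f_*\OO_X$, which is torsion free, and it vanishes on $U^\circ\times\CC$. Thus $\zeta=0$.
\end{proof}

We define a group of unipotent symmetries by
\[
 T_f:=\{\gamma\in\Sym(X)\mid(\gamma-1)V\subset Q_f,\ (\gamma-1)Q_f\subset P_f,\ (\gamma-1)P_f=0\}.
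\]

\begin{prop}\label{translation}
Let $D$ be a line bundle whose class lies in $Q_f$. There are an integer $m>0$ and an automorphism $g$ of $(X,\Delta)$ over $B$ such that $g^*\in T_f$ and
\[
 g^*H-H-mD\in P_f .
\]
\end{prop}

\begin{proof}
Let $y\in B$ be any point. A numerically trivial line bundle on a projective scheme has a power in $\Pic^0$ \cite[Theorem 9.6.3]{Kl}. So $c_1(D)$ is torsion in $H^2(X_y,\ZZ)=\varinjlim_{U\ni y}H^2(X_U,\ZZ)$. By compactness, there are an integer $l>0$, a finite cover of $B$ by small open sets $U_i$, and classes $\xi_i$ with $D^{l}|_{X_{U_i}}\cong\exp(\xi_i)$.

Let $g_{i,t}$ be given by Lemma \ref{flow}. For $y\in U_i\cap U_j\cap B^\circ$, the restrictions of $g_{i,1}$ and $g_{j,1}$ to $X_y$ have the same image under $\varphi_y$. Hence their $s$-th powers agree. By density, the maps $g_{i,s}$ glue to an automorphism $g$ of $(X,\Delta)$ over $B$. It is algebraic by GAGA.

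Since $f_*\OO_X=\OO_B$, a line bundle which is trivial over a neighbourhood of each point of $B$ is a pull-back from $B$. This applies to $g^*H\otimes H^{-1}\otimes D^{-ls}$, and gives the last assertion with $m=ls$.

It remains to check that $g^*\in T_f$. Clearly $g^*$ is the identity on $P_f$. For a contracted curve $C$, the flow shows that $g(C)$ is homologous to $C$. Hence $(g^*-1)V\subset Q_f$. Let $D'$ be any line bundle with class in $Q_f$. As above, some power of $D'$ has the form $\exp(\xi')$ over a small neighbourhood $U$ of each point. The class $g^*\xi'-\xi'$ vanishes on $X_y$ for all $y\in U^\circ$, so it is zero. Thus a power of $g^*D'\otimes D'^{-1}$ is a pull-back, and $(g^*-1)Q_f\subset P_f$.
\end{proof}

To draw consequences we need two standard facts about cones.

\begin{lemma}\label{cone}
Let $C$ be a closed convex cone containing no line, in a real vector space with a lattice.
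\begin{itemize}
\item[(1)] A group of lattice automorphisms which preserves $C$ and fixes an interior point is finite. If it is unipotent, it is trivial.
\item[(2)] A nonzero polynomial map $\ZZ\to C$ has even degree, and its leading coefficient lies in $C$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x$ is the fixed point in (1), the group preserves the bounded neighbourhood $(C-x)\cap(x-C)$ of the origin. For (2), let $d$ be the degree and $a$ the leading coefficient. Letting the variable tend to $\pm\infty$, we see that $a$ and $(-1)^da$ lie in $C$.
\end{proof}

Let $e:X\to S$ be any contraction. We denote by $C_e$ the closure of the image of $\Nef(X)$ in $V/Q_e$. It contains no line, because the contracted curves span $Q_e^\perp$. Ample classes map to interior points of $C_e$. If $A$ is an ample $\QQ$-divisor on $S$, then
\begin{equation}\label{dualface}
 \NE(X)\cap(e^*A)^\perp=\NE(X)\cap P_e^\perp=\NE(X)\cap Q_e^\perp .
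\end{equation}
Indeed, take $z$ in the first cone and a rational $x\in Q_e$. For each $n\in\ZZ$ the class $H+nx$ is $e$-ample, so it becomes ample after adding a multiple of $e^*A$. Thus $(H+nx)\cdot z\ge0$ for all $n$, and $x\cdot z=0$. The other inclusions are clear.

The cone \eqref{dualface} spans $Q_e^\perp$. Hence a symmetry which fixes $e^*A$, or preserves $P_e$, also preserves $Q_e$.

\begin{corollary}\label{T}
\begin{itemize}
\item[(1)] The map $\tau:T_f\to Q_f/P_f$, $\gamma\mapsto\gamma H-H$, is an isomorphism onto a finite index subgroup of the lattice. In particular $T_f\cong\ZZ^{\delta(f)}$. The subgroup $T_f\cap\Aut^*(X,\Delta)$ has finite index in $T_f$.
\item[(2)] Let $e:X\to S$ be a contraction which factors through $f$, and let $z\in Q_e^\perp$ be rational and positive on $C_e\setminus\{0\}$. Then
\[
 \{x\in Q_f\mid z\cdot(\gamma x-x)=0\text{ for all }\gamma\in T_f\}=P_f+Q_e .
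\]
\item[(3)] We have $\Nef(X)\cap Q_f=f^*\Nef(B)$. In particular, a symmetry preserves $P_f$ if and only if it preserves $Q_f$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) The map $\tau$ is a homomorphism because $T_f$ acts trivially on $Q_f/P_f$. Suppose that $\gamma H=H+x$ with $x\in P_f$. Then $\gamma^nH=H+nx$, so $x=0$ and $\gamma=1$ by Lemma \ref{cone}. Thus $\tau$ is injective. By Proposition \ref{translation}, the image of $T_f\cap\Aut^*(X,\Delta)$ already has finite index in the lattice.

(2) The group $T_f$ fixes $P_e\subset P_f$ pointwise, so it preserves $Q_e$. Hence the left side contains the right side. The left side is a rational subspace; let $x$ be a rational point of it. By (1), after scaling $x$ we can find $\gamma\in T_f$ with $x-(\gamma-1)H\in P_f$. Then
\[
 \gamma^nH=H+n(\gamma-1)H+\binom n2(\gamma-1)x .
\]
We apply Lemma \ref{cone} (2) in $V/Q_e$. The image of $(\gamma-1)x$ lies in $C_e$ and is killed by $z$, so it is zero. The polynomial then has degree at most one, so it is constant. Hence $(\gamma-1)H\in Q_e$ and $x\in P_f+Q_e$.

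(3) Let $x\in\Nef(X)\cap Q_f$ and $\gamma\in T_f$. Then $\gamma^nx=x+n(\gamma-1)x$ is nef for all $n\in\ZZ$, so $\gamma x=x$. By (2), with $S$ a point, $x\in P_f$. A class on $B$ is nef if and only if its pull-back is, which proves the equality. Thus $P_f$ is the span of $\Nef(X)\cap Q_f$, and the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{main_1}}

\begin{proof}
Write $M\equiv f^*A$ as in Theorem \ref{abundance}. Both $K_X+\Delta$ and $L$ are nef, so both are trivial over $B$. Thus $f$ is a Calabi--Yau contraction, and $L\in P_f$ by Corollary \ref{T} (3).

We have $W=Q_f^\perp$. The cone $\Nef(X)\cap Q_f$ is a face of $\Nef(X)$. By Corollary \ref{T} (3) it equals $f^*\Nef(B)$, which contains $M$ in its relative interior. Hence it is $F$, and
\[
 \rho(X)-\dim W-\dim F=\delta(f).
\]

Let $G$ be the group in the statement. It acts trivially on $V/Q_f$. It fixes $M$, so it acts on $P_f$ through a finite group by Lemma \ref{cone} (1). Let $G_0$ be the kernel of this action. It contains $T=T_f\cap\Aut^*(X,\Delta)\cong\ZZ^{\delta(f)}$, and it suffices to prove that $T$ has finite index in $G_0$.

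The orbit $G_0H$ consists of lattice points of $H+Q_f$. An element $t\in T$ acts on $(H+Q_f)/P_f$ as translation by $\tau(t)$. By Corollary \ref{T} (1), there are finitely many $\gamma_j\in G_0$ with the following property: for each $\gamma\in G_0$ we have $t\gamma H-\gamma_jH\in P_f$ for some $t\in T$ and some $j$. Put $\beta=\gamma_j^{-1}t\gamma$. Then $\beta H=H+x$ with $x\in P_f$, and $\beta^nH=H+nx$. By Lemma \ref{cone}, $x=0$ and $\beta$ lies in the finite stabilizer of $H$. Hence $G_0$ is covered by finitely many cosets $T\gamma_j\beta$.
\end{proof}

\section{Proof of Theorem \ref{main_2}}

Let $f_i:X\to B_i$ be the induced contractions. They are Calabi--Yau contractions for $i\ge1$. We write $P_i$, $Q_i$, $C_i$ and $T_i$ for the objects attached to $f_i$, and put $R_i=P_i+Q_{i-1}$. Every curve in $B_i$ is the image of a curve in $X$, so $N^1(B_i/B_{i-1})=R_i/Q_{i-1}$. From the filtration
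\[
 0=Q_0\subset R_1\subset Q_1\subset R_2\subset\dots\subset Q_{k-1}\subset R_k=V
\]
we obtain
\begin{equation}\label{sum}
 \delta(B_\bullet)=\sum_{i=1}^{k-1}\dim Q_i/R_i .
\end{equation}
The group $\Gamma=\Gamma(B_\bullet)$ preserves every $P_i$, and hence this filtration.

\begin{lemma}\label{normal}
For $i\ge1$, the group $T_i$ is a normal subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\gamma\in T_i$. If $j\le i$, then $\gamma$ is the identity on $P_j$. If $j>i$, then $\gamma$ is the identity on $V/Q_{j-1}$. In the latter case it preserves $Q_j$, hence $P_j$ by Corollary \ref{T} (3), and it acts trivially on $R_j/Q_{j-1}$. So $T_i\subset\Gamma$. It is normal because $\Gamma$ preserves $P_i$ and $Q_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_2}]
Let $\Gamma_i$ be the kernel of the action of $\Gamma$ on $V/Q_i$. We get a normal series
\[
 1=\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_{k-1}=\Gamma,\qquad T_i\subset\Gamma_i .
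\]

\begin{claim}\label{step}
For $1\le i\le k-1$, the group $T_i\Gamma_{i-1}/\Gamma_{i-1}$ is free abelian of rank $\dim Q_i/R_i$, and it has finite index in $\Gamma_i/\Gamma_{i-1}$.
\end{claim}

\begin{proof}
Let $\Sigma=\{\gamma\in\Gamma\mid\gamma H-H\in R_i\}$. It is a subgroup containing $\Gamma_{i-1}$. Let $\gamma\in\Sigma$ and $x=\gamma H-H$. Since $\gamma$ acts trivially on $R_i/Q_{i-1}$, we have $\gamma^nH=H+nx$ in $V/Q_{i-1}$. By Lemma \ref{cone} (2), $x\in Q_{i-1}$. So $\Sigma$ fixes an interior point of $C_{i-1}$. By Lemma \ref{cone} (1), $\Gamma_{i-1}$ has finite index in $\Sigma$ and contains all its unipotent elements.

It follows that $T_i\cap\Gamma_{i-1}=T_i\cap\Sigma$. This is the kernel of
\[
 T_i\xrightarrow{\ \tau\ }Q_i/P_i\longrightarrow Q_i/R_i .
\]
The first assertion now follows from Corollary \ref{T} (1).

The orbit $\Gamma_iH$ consists of lattice points of $H+Q_i$. As in Section 3, there are finitely many $\gamma_j\in\Gamma_i$ such that every $\gamma\in\Gamma_i$ satisfies $t\gamma H-\gamma_jH\in P_i$ for some $t\in T_i$ and some $j$. Then $\gamma_j^{-1}t\gamma\in\Sigma$. Hence $\Gamma_i\subset\bigcup_jT_i\gamma_j\Sigma$, and this is a finite union of cosets of the normal subgroup $T_i\Gamma_{i-1}$.
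\end{proof}

By Claim \ref{step} and induction on $i$, the product $T_1\cdots T_i$ has finite index in $\Gamma_i$. So $T=T_1\cdots T_{k-1}$ has finite index in $\Gamma$. Each $T_i$ is unipotent and normal, so it acts trivially on the composition factors of the $\Gamma$-module $V$. Therefore $T$ is unipotent. It is a product of $k-1$ abelian normal subgroups, so its class is at most $k-1$ by Fitting's theorem. Its rank is $\delta(B_\bullet)$ by Claim \ref{step} and \eqref{sum}.

By Corollary \ref{T} (1), there is an $m>0$ such that, for each $i$, the group $T_i^m$ of $m$-th powers lies in $\Aut^*(X,\Delta)$. These groups are normal in $\Gamma$. The quotient of $T$ by $T_1^m\cdots T_{k-1}^m$ is a product of finitely many finite normal subgroups, so it is finite. Thus $T_1^m\cdots T_{k-1}^m$ is the required subgroup.
\end{proof}

\section{Proof of Theorem \ref{main_3}}

We build the tower from the bottom. By a \emph{partial tower} we mean a sequence of contractions $X\to B_i\to\dots\to B_1\to B_0=\mathrm{point}$ with $K_X+\Delta$ trivial over $B_1$. We keep the notation of Section 4. Let $\Gamma'$ be the group of symmetries which preserve $P_j$ and act trivially on $R_j/Q_{j-1}$ for $1\le j\le i$. The proof of Lemma \ref{normal} shows that $T_1,\dots,T_i$ are normal subgroups of $\Gamma'$.

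A unipotent group fixes a nonzero class which is nef over $B_i$, as long as $Q_i\ne V$. However, Theorem \ref{abundance} requires a class which is nef on $X$. The next lemma uses the groups $T_j$ to provide one.

\begin{lemma}\label{lift}
Let $u\in\Gamma'$ be unipotent, and let $x\notin Q_i$ be a rational nef class. Then the leading coefficient of the polynomial map $n\mapsto u^nx\in V/Q_i$ is the image of a rational nef class.
\end{lemma}

\begin{proof}
Let $d$ be the degree of this map. It is even by Lemma \ref{cone} (2). For $j=i,i-1,\dots,0$ we construct a unipotent $u_j\in\Gamma'$ with two properties:
\begin{itemize}
\item[(a)] $u_j$ acts on $V/Q_i$ as a positive power of $u$;
\item[(b)] the map $n\mapsto u_j^nx\in V/Q_j$ has degree $d$.
\end{itemize}
This is enough. Indeed, the leading coefficient of $n\mapsto u_0^nx\in V$ is rational and nef, and its image in $V/Q_i$ is a positive integer multiple of the given leading coefficient.

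Put $u_i=u$, and suppose that $u_j$ is given for some $j\ge1$. Choose a linear form $z$ on $V/Q_{j-1}$ which is integral on the lattice and positive on $C_{j-1}\setminus\{0\}$. We regard it as a form on $V$. Let $Z$ be the set of integral linear forms on $Q_j$ which agree with $z$ on $R_j$. It is a torsor under the dual lattice of $Q_j/R_j$. The group $\Gamma'$ acts on $Z$ by composition, because it is trivial on $R_j/Q_{j-1}$.

An element $t\in T_j$ satisfies $(t-1)Q_j\subset R_j$, so it acts on $Z$ as translation by $z\circ(t-1)$. By Corollary \ref{T} (2), these forms span the dual of $Q_j/R_j$. Hence $T_j$ has finitely many orbits on $Z$. Since $u_j$ normalizes $T_j$, it permutes these orbits. So there are $m>0$ and $t\in T_j$ such that $w=u_j^mt$ satisfies $z\circ w=z$ on $Q_j$.

The element $w$ acts as $u_j^m$ on each of $P_j$, $Q_j/P_j$ and $V/Q_j$. Hence it is unipotent and satisfies (a). The form $z\circ w-z$ factors through $V/Q_j$. Therefore
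\[
 z(w^{n+1}x)-z(w^nx)=(z\circ w-z)(u_j^{mn}x)
\]
has degree at most $d$ in $n$, and $z(w^nx)$ has degree at most $d+1$.

Let $d'\ge d$ be the degree of $n\mapsto w^nx\in V/Q_{j-1}$. By Lemma \ref{cone} (2), $d'$ is even and $z$ is positive on the leading coefficient. So $d'\le d+1$. As $d$ is even too, $d'=d$. We take $u_{j-1}=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_3}]
By Kronecker's theorem, the eigenvalues of elements of $G$ are roots of unity. We replace $G$ by the finite index subgroup acting trivially on $N^1(X)_{\ZZ}/3N^1(X)_{\ZZ}$. Then $G$ is unipotent.

Write $K_X+\Delta+L\equiv f_1^*A_1$ as in Theorem \ref{abundance}. Both $K_X+\Delta$ and $L$ are trivial over $B_1$. The group $G$ fixes $f_1^*A_1$, so it preserves $Q_1$ and $P_1$. It acts trivially on $P_1$ by Lemma \ref{cone} (1). Thus we have a partial tower with $i=1$ and $G\subset\Gamma'$.

Suppose that we have a partial tower with $G\subset\Gamma'$. If $Q_i=V$, then $f_i$ is an isomorphism and $G\subset\Gamma(B_\bullet)$. Otherwise we extend the partial tower as follows.

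\begin{claim}
There is a rational nef class $\alpha\notin Q_i$ whose image in $V/Q_i$ is fixed by $G$.
\end{claim}

\begin{proof}
By Kolchin's theorem, $V/Q_i$ has a flag $0=E_0\subset E_1\subset\cdots$ with $(u-1)E_l\subset E_{l-1}$ for all $u\in G$. Choose a rational nef class $\alpha\notin Q_i$ whose image lies in $E_l$, with $l$ as small as possible. Suppose that some $u\in G$ moves this image. Then $n\mapsto u^n\alpha\in V/Q_i$ is not constant, and its leading coefficient is a nonzero element of $E_{l-1}$. By Lemma \ref{lift}, this contradicts the choice of $l$.
\end{proof}

Let $A_i$ be ample on $B_i$. By Theorem \ref{abundance} we can write
\[
 M':=K_X+\Delta+f_i^*A_i+\alpha\equiv f_{i+1}^*A_{i+1},
\]
where $f_{i+1}:X\to B_{i+1}$ is a contraction and $A_{i+1}$ is ample. The classes $K_X+\Delta$, $f_i^*A_i$ and $\alpha$ are nef, and the first two lie in $Q_i$. So \eqref{dualface} gives
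\[
 \NE(X)\cap M'^\perp=\NE(X)\cap Q_i^\perp\cap\alpha^\perp .
\]
In particular, $f_i$ factors through $f_{i+1}$. The right side is $G$-invariant and spans $Q_{i+1}^\perp$. Hence $G$ preserves $Q_{i+1}$, and also $P_{i+1}$ by Corollary \ref{T} (3).

Consider the closure of the image of $f_{i+1}^*\Nef(B_{i+1})$ in $R_{i+1}/Q_i$. It is a $G$-invariant cone containing no line. The image of $M'$ is an interior point, and it equals the image of $\alpha$. By Lemma \ref{cone} (1), $G$ acts trivially on $R_{i+1}/Q_i$.

We have extended the partial tower, and $M'\in Q_{i+1}\setminus Q_i$. So the process stops, and it gives a tower with $G\subset\Gamma(B_\bullet)$. The last assertion follows from Theorem \ref{main_2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{whole}]
(1) If $L$ is trivial over $B_1$, then $L\in P_1$ by Corollary \ref{T} (3), so $\Gamma(B_\bullet)$ fixes $L$. Hence Theorem \ref{main_2} gives a zero entropy subgroup of $\Aut^*(X,\Delta,L)$ of rank $\delta(B_\bullet)$. The opposite inequality follows from Theorems \ref{main_3} and \ref{main_2}.

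(2) We call a contraction $e:X\to S$ admissible if $f$ factors through $e$ and $S\to B$ is birational. Two admissible contractions are dominated by a third one, given by the Stein factorization of their product. A contraction $e$ is determined by $Q_e$. Hence there is a unique admissible contraction with $Q_e$ of the largest dimension, and it is $f'$. Write $P'=P_{f'}$ and $Q'=Q_{f'}$.

Let $Q^\circ\supset Q'$ be the space of classes which are numerically trivial on a general fibre of $f$. The group in the statement is the subgroup $G$ of $\Aut^*(X,\Delta,L)$ acting trivially on $V/Q^\circ$. Let $\Gamma$ be the group of the tower $X\to B'\to\mathrm{point}$. Then $\Gamma\cap\Aut^*(X,\Delta)\subset G$. By Theorem \ref{main_2}, it suffices to show that a finite index subgroup of $G$ acts trivially on $P'$ and on $V/Q'$.

Let $g$ be an automorphism with $g^*\in G$. It fixes $M=K_X+\Delta+L$, so it descends to $B$. By uniqueness it also descends to $B'$. On $B'$ the class $M$ is big, that is, it is an interior point of the pseudoeffective cone. By Lemma \ref{cone} (1), $G$ acts on $P'$ through a finite group. If $f$ is birational, then $P'=V$ and we are done. So we assume that $b=\dim B<\dim X$.

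The spectral radius of $g^*$ is the first dynamical degree of $g$. By the product formula (\cite{DN}; see \cite{Da} for normal varieties), it is the larger of the first dynamical degree on $B$ and the relative degree
\[
 \lim_{n\to\infty}\bigl((g^n)^*H\cdot M^b\cdot H^{\dim X-b-1}\bigr)^{1/n}.
\]
The former is one, because an ample class on $B$ is fixed. The latter is one, because $(g^n)^*H-H\in Q^\circ$. Thus $G$ has zero entropy. After passing to a finite index subgroup, we may assume that $G$ is unipotent and trivial on $P'$.

Suppose that some $u\in G$ acts nontrivially on $V/Q'$. Then it moves the image of some rational ample class. We apply Lemma \ref{lift} to this class and to the partial tower $X\to B'\to\mathrm{point}$. We obtain a rational nef class $\alpha\notin Q'$ with
\[
 \alpha\in(u-1)V+Q'\subset Q^\circ .
\]
Let $A'$ be ample on $B'$. By Theorem \ref{abundance}, the class $K_X+\Delta+f'^*A'+\alpha$ defines a contraction $e$. It contracts the general fibres of $f$, and $f'$ factors through it. So $e$ is admissible and $Q_e\supsetneq Q'$, which contradicts the choice of $f'$. Hence $G$ acts trivially on $V/Q'$.

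Finally, if $V/Q^\circ$ is a line, then every element of $\Aut^*(X,\Delta,L)$ acts trivially on it, since it preserves a lattice and the ray of ample classes.
\end{proof}

\end{document}
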